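\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}

\title{Flows and higher dimensional transition systems up to dihomotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Me}{Me}
\DeclareMathOperator{\Glob}{Glob}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Map}{Map}
\newcommand{\colim}{\varinjlim}
\newcommand{\Ho}{\mathbf{Di}}
\newcommand{\Hoc}{\mathbf{Di}_c}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
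\newcommand{\U}{\mathcal{U}}

\begin{document}

\begin{abstract}
We classify all flows up to dihomotopy, the equivalence generated by weak equivalences and refinements of observation. The complete invariant consists of a space and, for each state where execution paths branch or merge, a map from a join of two spaces into it. Every such datum occurs. When the refinements are required to reflect the causal order, every finite loopless flow has a unique minimal model, which is a complete invariant, and is equivalent to the realization of a finite higher dimensional transition system. Neither localization has weak pushouts. This disproves Gaucher's conjecture that flows up to dihomotopy form the homotopy category of a cofibration category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation of the results}

A flow is a small topological category without identities \cite{model}. Its objects are the states of a concurrent process and its morphisms are the execution paths. In \cite{hdts}, Gaucher proves that the interpretation of Milner's CCS in flows passes through the higher dimensional transition systems of Cattani and Sassone \cite{CS}. One realizes a process as a flow in order to study it up to deformation, so two questions remain. What is left of a flow after deformation? Which of the resulting types come from transition systems?

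Weak equivalences of flows are bijective on states, so they distinguish a transition from the same transition observed in two steps. Dihomotopy \cite{hocont} removes this distinction. It also inverts the pushouts of the one-to-one increasing maps between finite bounded posets which preserve both bounds. If these maps are understood as inclusions of subposets, they moreover reflect the order. The two readings give different theories and we treat both. The second one will be called \emph{causal dihomotopy}.

Dihomotopy is known to preserve the branching and merging homologies and the underlying homotopy type \cite{Thom}. There is a Whitehead theorem for the so-called homotopy continuous flows \cite{hocont}, and no model structure on flows has the dihomotopy equivalences as weak equivalences \cite{nonex}. The recent paper \cite{glob} proves that globular subdivisions are dihomotopy equivalences. It observes that little else is known about the localization, conjectures that it comes from a cofibration category, and leaves open the case of cubical subdivisions.

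For a state $x$ of a flow $X$, let $\Br_x$ be the space of germs of paths leaving $x$ and $\Me_x$ the space of germs of paths entering $x$ \cite{branch}. The state is \emph{critical} if one of them is not contractible. Let $M$ be the homotopy quotient of the space of all paths obtained by identifying each path with its extensions. Concatenation at $x$ gives a map from the join $\Me_x*\Br_x$ to $M$. The \emph{reduced germ datum} of $X$ is the space $M$ together with these maps for $x$ critical.

\begin{thmN}(Theorem~\ref{class})
Two flows are dihomotopy equivalent if and only if their reduced germ data are equivalent. Every reduced germ datum comes from a flow. A map of flows becomes invertible up to dihomotopy if and only if it induces an equivalence of reduced germ data.
\end{thmN}

There is no finiteness assumption and loops are allowed. The theorem also shows how much dihomotopy forgets. The posets generated by
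\[s_1,s_2<m<b<t_1,t_2\qquad\text{and by}\qquad s_1<b<t_1,\quad b<m,\quad s_2<m<t_2\]
have the same germ spaces and a contractible $M$. They are therefore dihomotopy equivalent, although $t_1$ is reachable from $s_2$ only in the first. Causal dihomotopy retains this information. The \emph{core} of a flow is its full subflow of critical states.

\begin{thmN}(Theorem~\ref{corethm})
Every finite loopless flow is causally dihomotopy equivalent to its core. Two finite loopless flows are causally dihomotopy equivalent if and only if their cores are weakly equivalent. In that case they have a common finite subdivision.
\end{thmN}

This applies to the flows of finite precubical sets without directed cycles, hence to CCS terms without recursion. For finite loopless flows, the second question has the following answer.

\begin{thmN}(Theorem~\ref{cubul})
Every finite loopless flow is causally dihomotopy equivalent to the realization of a finite higher dimensional transition system, which can be taken to be a subsystem of a single cube.
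\end{thmN}

Finally, the conjecture of \cite{glob} is false in both readings.

\begin{thmN}(Theorem~\ref{nocof})
The localizations of the category of flows by dihomotopy and by causal dihomotopy do not have weak pushouts. Neither is equivalent to the homotopy category of any cofibration category or model category.
\end{thmN}

The question on cubical subdivisions is settled in Corollary~\ref{cubsub}. They always preserve the dihomotopy type. They preserve the causal type of finite precubical sets without directed cycles, but not that of a cylinder.

Several ideas come from earlier work. The removal of non-critical states is modelled on Stong's cores and on the weak points of Barmak and Minian \cite{Stong,BM}. Small models of fundamental categories are studied in \cite{FRGH,Grandis,Bubenik}. The normal form of Section~\ref{sclass} is a homotopical version of the Rees matrix semigroups \cite{Rees}. The third theorem extends to whole flows Ziemia\'nski's realization of finite complexes as spaces of directed paths \cite{Z}.

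\subsection*{Organization of the paper}

Section~\ref{spre} relates flows to $\infty$-categories. Section~\ref{sgerm} defines the invariants, and Section~\ref{snocof} uses them to disprove the conjecture. Section~\ref{score} treats causal dihomotopy. Section~\ref{sclass} uses its results to determine the homotopy continuous flows and to classify all flows. Section~\ref{shdts} deals with transition systems and cubical subdivisions.

\section{Prerequisites}\label{spre}

Spaces are $\Delta$-generated and are considered up to weak homotopy equivalence. The empty space is not contractible. The space of paths from $x$ to $y$ in a flow $X$ is denoted by $X(x,y)$, and paths are composed from left to right. A poset is a flow with one path from $x$ to $y$ whenever $x<y$. We write $[n]$ for the chain $0<\dots<n$. The flow $\Glob(Z)$ has two states $0,1$, with $Z$ as space of paths from $0$ to $1$ and no other paths.

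A weak equivalence of flows is a map which is bijective on states and a weak homotopy equivalence on each path space. Flows form a left proper combinatorial model category in which all objects are fibrant \cite{model,leftproper}. The generating cofibrations are $\varnothing\to\{0\}$, $\{0,1\}\to\{0\}$ and the maps $\Glob(S^{n-1})\to\Glob(D^n)$. We work in the underlying $\infty$-category. \emph{Limits and colimits are homotopy limits and colimits unless they are called strict.}

We use the following facts from \cite{HTT}. A functor $f:C\to C'$ is \emph{final} if $\colim_C C'(c',f-)$ is contractible for every $c'$. Restriction along a final functor does not change colimits. Final functors include the right adjoints and are stable under pushouts and transfinite compositions. \emph{Initial} functors are defined dually. The join $\star$ of $\infty$-categories preserves pushouts in each variable. Spaces satisfy \emph{descent} \cite[Section~6.1.3]{HTT}: colimits are stable under pullback, and if all naturality squares of a map of diagrams $F\to G$ are cartesian, then $F(c)\simeq G(c)\times_{\colim G}\colim F$ for every $c$.

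Let $X^+$ be the topological category obtained from a flow $X$ by adding identities as isolated points. We view it as an $\infty$-category. Its only invertible morphisms are the identities. Put $h_x=X^+(-,x)$ and $h^x=X^+(x,-)$. Presheaves and copresheaves take values in spaces. They can be modelled by continuous functors with the projective model structure.

\begin{prop}\label{dict}
\begin{enumerate}
\item The functor $X\mapsto X^+$ preserves pushouts along maps which are injective on states, and transfinite compositions of such maps.
\item It identifies the space of maps $X\to Y$ with the space of conservative functors $X^+\to Y^+$.
\item Every small $\infty$-category with contractible endomorphism spaces is of the form $X^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Up to weak equivalence, every flow and every map injective on states is a relative cell complex without cells $\{0,1\}\to\{0\}$. The functor $(-)^+$ preserves weak equivalences and strict colimits, and takes the other generating cofibrations to cofibrations of topological categories. This gives (1).

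Assertion (2) holds for $X=\{0\}$, where both spaces are the set of states of $Y$. It holds for $X=\Glob(Z)$, where both are $\coprod_{x,y}\Map(Z,Y(x,y))$. The general case follows from (1) by induction on cells. For (3), choose a skeletal topological model and delete its endomorphism spaces.
\end{proof}

A flow is \emph{loopless} if all $X(x,x)$ are empty. Its states are then ordered by reachability. A loopless flow is \emph{finite} if it has finitely many states and its path spaces are equivalent to finite complexes. Suppose that the vertices of a finite simplicial set can be ordered so that they increase strictly along every nondegenerate simplex. The description of mapping spaces by necklaces \cite{DS} shows that it presents $X^+$ for a finite loopless flow $X$.

The next lemma is part of a theorem of \cite{HRS}. We include the short proof.

\begin{lem}\label{ffpush}
Let $i:A\to B$ be a fully faithful functor and $g:A\to C$ any functor. Let $j:C\to C'$ and $k:B\to C'$ be the maps to the pushout. Then $j$ is fully faithful, and $C'(j-,kb)$ is the left Kan extension of $B(i-,b)$ along $g$. The dual statement holds for $C'(kb,j-)$.
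\end{lem}

\begin{proof}
One has $\PSh(C')=\PSh(B)\times_{\PSh(A)}\PSh(C)$. For $F\in\PSh(C)$, the pair $(i_*g^*F,F)$ lies in this pullback because $i^*i_*\simeq\mathrm{Id}$. It has the universal property of $j_*F$. Hence $j^*j_*\simeq\mathrm{Id}$, so $j$ is fully faithful, and $k^*j_*\simeq i_*g^*$. Passing to left adjoints gives $j^*k_!\simeq g_!i^*$.
\end{proof}

\begin{lem}\label{finpre}
Let $\Sigma$ be a simplicial set presenting $X^+$, with $X$ finite loopless. Let $D$ be a presheaf whose values are equivalent to finite complexes. There are a finite poset $A$ and a simplicial map $p:A\to\Sigma$ such that $D\simeq\colim_{a\in A}h_{p(a)}$. In particular $\colim D\simeq|A|$.
\end{lem}

\begin{proof}
Start from $\varnothing\to D$ and treat the states in decreasing order. At the state $x$, attach finitely many cells $\partial\Delta^n\times h_x\to\Delta^n\times h_x$ so as to obtain an equivalence at $x$. The values at the states already treated do not change, and all values remain finite. So $D$ has finitely many cells.

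Model presheaves by simplicial sets over $\Sigma$ with the contravariant model structure \cite[Section~2.2]{HTT}. A map $p:K\to\Sigma$ corresponds to $\colim_K h_{p(-)}$. Suppose that some stage is modelled by a finite $K$. The next attaching map is represented by a map from $\partial\Delta^n$ to a fibrant replacement of $K$, hence to a finite right anodyne extension $K'$ of $K$. The next stage is then modelled by $K'\cup_{\partial\Delta^n}\Delta^n$. Thus $D$ is modelled by a finite simplicial set, which receives a final map from a finite poset \cite[Section~4.2.3]{HTT}.
\end{proof}

\section{Subdivisions and germs of execution paths}\label{sgerm}

A poset is \emph{bounded} if it has a least and a greatest element and they are distinct.

\begin{defn}
A \emph{generating subdivision} is a one-to-one increasing map $P_1\to P_2$ of finite bounded posets which preserves both bounds. It is \emph{causal} if it also reflects the order. A \emph{subdivision} is a transfinite composition of pushouts of generating subdivisions. It is \emph{causal} if only causal generators are used, and \emph{finite} if the composition is finite. The localization of the category of flows by the weak equivalences and the subdivisions is denoted by $\Ho$, and its causal analogue by $\Hoc$. Two flows are \emph{dihomotopy equivalent} if they are isomorphic in $\Ho$, and \emph{causally} so if they are isomorphic in $\Hoc$.
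\end{defn}

Gaucher takes strict pushouts along cofibrant models of the generators. By left properness, this gives the same maps up to weak equivalence. He also allows retracts, which do not change the localization, and he defines equivalence by zigzags. In both classification theorems below, isomorphic objects turn out to have a common subdivision, so these variants agree.

Subdivisions are stable under pushouts and composition. Hence every morphism of $\Ho$ has the form $s^{-1}f$ with $s$ a subdivision, and similarly for $\Hoc$.

\begin{defn}
For a flow $X$ and a state $x$, put
\[\Br_xX=\colim_{X^+}X(x,-),\qquad \Me_xX=\colim_{(X^+)^{op}}X(-,x),\qquad M(X)=\colim_{(X^+)^{op}\times X^+}X(-,-).\]
The state $x$ is \emph{regular} if $\Br_xX$ and $\Me_xX$ are contractible, and \emph{critical} otherwise. The full subflow of critical states is denoted by $\core X$.
\end{defn}

The join $A*B$ of two spaces is the double mapping cylinder of $A\leftarrow A\times B\to B$.

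\begin{defn}
A \emph{germ datum} consists of a space $M$, a set of states, and for each state $x$ two spaces $\Me_x,\Br_x$ and a map $\ell_x:\Me_x*\Br_x\to M$. Regular states are defined as above, and the datum is \emph{reduced} if it has none. A map of germ data consists of a map of states and continuous maps commuting strictly with the $\ell_x$. It is an \emph{equivalence} if it is bijective on states and a weak equivalence on all spaces. Two data are \emph{equivalent} if they are related by a zigzag of equivalences.
\end{defn}

Replacing the $\ell_x$ by homotopic maps gives an equivalent datum, by a zigzag through $M^{[0,1]}$. Each regular state lies \emph{over} a component of $M$, namely the one containing the image of $\ell_x$.

We now construct a germ datum $\D X$, strictly functorial in $X$. Suppose first that the path spaces of $X$ are discrete. Let $T$ be the category whose objects are the paths, with a morphism $(\alpha,\delta):\gamma\to\alpha\gamma\delta$ for all $\alpha,\delta$ in $X^+$ composable with $\gamma$. Let $B_x\subset T$ consist of the paths starting at $x$ and the morphisms with $\alpha$ an identity. Let $A_x\subset T$ consist of the paths ending at $x$ and the morphisms with $\delta$ an identity. These are the categories of elements of the three functors above, so
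\[\Br_xX=|B_x|,\qquad\Me_xX=|A_x|,\qquad M(X)=|T|.\]
The natural transformations $\alpha\to\alpha\gamma\leftarrow\gamma$ of functors $A_x\times B_x\to T$ define $\ell_x$. For a general flow, take singular complexes of the path spaces, apply this construction in each degree, and realize. This gives the usual bar constructions for the three colimits. Discarding the regular states of $\D X$ gives the \emph{reduced germ datum} $\D^{red}X$.

The following lemma identifies our spaces with the homotopy branching spaces of \cite{branch}, where their compatibility with colimits is proved.

\begin{lem}\label{brcolim}
The functors $\Br=\coprod_x\Br_x$ and $\Me=\coprod_x\Me_x$ preserve colimits.
\end{lem}

\begin{proof}
Let $X$ be cofibrant and let $N$ be a continuous copresheaf on $X^+$. Define a flow $X\ltimes N$ over $X$ with path spaces $X(x,y)\times N(y)$ and composition $(\gamma,n)(\delta,n')=(\gamma\delta,n\delta)$. Its sections are the natural maps $\coprod_xX(x,-)\to N$. A trivial fibration $N\to N'$ induces a trivial fibration $X\ltimes N\to X\ltimes N'$. So $\coprod_xX(x,-)$ is projectively cofibrant.

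Consequently $\Br X$ is the strict quotient of the space of paths by $\gamma\sim\gamma\delta$. This strict quotient is a left Quillen functor: its right adjoint takes $Z$ to the flow with one state, path space $Z$ and composition $\gamma\delta=\gamma$. The case of $\Me$ is dual.
\end{proof}

\begin{defn}
A map of flows $f:X\to Y$ is \emph{neutral} if it is injective on states, if it induces equivalences on $M$ and on $\Br_x$ and $\Me_x$ for all states $x$ of $X$, and if the states outside its image are regular.
\end{defn}

\begin{prop}\label{neutral}
\begin{enumerate}
\item Every subdivision $f$ is neutral. If $f$ is causal, then $f^+$ is fully faithful.
\item If $f^+$ is fully faithful, final and initial, then $f$ is neutral.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a bounded poset $P$, the space $\Br_xP$ is empty if $x$ is the greatest element and contractible otherwise. By Lemma~\ref{brcolim}, a subdivision $f:X\to Y$ therefore changes $\Br$ only by adding one contractible component for each new state. The same holds for $\Me$.

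A generating subdivision preserves the terminal object, so it is final. Hence $f^+$ is final by Proposition~\ref{dict}, and
\[M(Y)=\colim_{y\in Y^+}\Me_yY\simeq\colim_{x\in X^+}\Me_{fx}Y\simeq M(X).\]
The last assertion follows from Lemma~\ref{ffpush}.

(2) The three colimits for $Y$ can be computed after restriction to $X^+$. This gives the required equivalences. If $z$ is not in the image, then $\Br_zY\simeq\colim_{X^+}Y^+(z,f-)$, which is contractible by finality. The same argument applies to $\Me_zY$.
\end{proof}

A map of flows need not preserve critical states, so $\core$ and $\D^{red}$ are not functors. We replace them by a functor with values in a category of partial maps.

Call a map of spaces \emph{null} if it factors through a point in the homotopy category. The objects of the category $\E$ are the flows. A morphism $\phi:X\to Y$ consists of a partial map on states and, for each $x$ in its domain, homotopy classes $\Br_xX\to\Br_{\phi x}Y$ and $\Me_xX\to\Me_{\phi x}Y$ which are not both null. To compose two morphisms, compose these data and remove from the domain the states at which both composites are null. This is associative because a composite with a null factor is null. The domain and the image of a morphism consist of critical states, and the identity is defined at all critical states. The category $\E_c$ is defined in the same way, with additional homotopy classes $X(x,x')\to Y(\phi x,\phi x')$ for $x,x'$ in the domain.

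Every map of flows induces a morphism of $\E$ and of $\E_c$. By Proposition~\ref{neutral}, we obtain functors
\[\Ho\longrightarrow\E,\qquad\Hoc\longrightarrow\E_c\longrightarrow\E.\]

\begin{prop}\label{necessary}
If a map $f:X\to Y$ is invertible in $\Ho$, it induces an equivalence $\D^{red}X\to\D^{red}Y$. If it is invertible in $\Hoc$, it induces a weak equivalence $\core X\to\core Y$. Consequently, flows isomorphic in $\Ho$ have equivalent reduced germ data, and flows isomorphic in $\Hoc$ have weakly equivalent cores.
\end{prop}

\begin{proof}
An isomorphism of $\E$ or $\E_c$ is a bijection between the sets of critical states, all of whose homotopy classes are invertible. Moreover $M$ defines a functor on $\Ho$ by Proposition~\ref{neutral}. This proves the first two assertions. For the last, write an isomorphism as $s^{-1}f$ and apply them to $s$ and to $f$.
\end{proof}

\section{Dihomotopy does not come from a cofibration category}\label{snocof}

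A \emph{weak pushout} satisfies the existence part of the universal property of a pushout.

\begin{thm}\label{nocof}
Neither $\Ho$ nor $\Hoc$ has weak pushouts. Neither is equivalent to the homotopy category of a cofibration category or of a model category.
\end{thm}

\begin{proof}
Let $V_k$ be the poset $s<x<t_1,\dots,t_k$ with the $t_i$ incomparable, and let $i:V_2\subset V_3$. Let $Q$ be the poset generated by $s<y<y'<t$, $y<r$ and $y'<r'$. Define $u,v:V_3\to Q$ by
\[u:(s,x,t_1,t_2,t_3)\mapsto(s,y,t,t,r),\qquad v:(s,x,t_1,t_2,t_3)\mapsto(s,y',t,t,r').\]
The maps $ui$ and $vi$ factor through $V_2\to V_1$. The two resulting maps $V_1\to Q$ agree on $\{s<t_1\}$, whose inclusion in $V_1$ is a causal subdivision. So $ui=vi$ in both localizations. Each of $i,u,v$ takes $\Br_x$ to at least two components, so their images in $\E$ are defined at $x$.

Suppose that $a,b:V_3\to P$ form a weak pushout of $V_3\leftarrow V_2\to V_3$. There are morphisms $g:P\to V_3$ and $g':P\to Q$ with $ga=gb=\mathrm{Id}$, $g'a=u$ and $g'b=v$. Pass to $\E$. Since $gai=i$ is defined at $x$, so is $ai=bi$. Hence $a(x)=b(x)$. Then $y=g'(a(x))=g'(b(x))=y'$, a contradiction.

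The $\infty$-categorical localization of a cofibration category or of a model category has pushouts \cite[Section~7.5]{Cisinski}. They give weak pushouts in its homotopy category.
\end{proof}

\section{Minimal models for causal dihomotopy}\label{score}

The first lemma is an $\infty$-categorical relative of Par\'e's theorem on simply connected limits \cite{Pare}. The first half of its proof uses the known fact that a weakly contractible $\infty$-category with pushouts is filtered (compare \cite{Rezk}), which we reprove in the form needed.

\begin{lem}\label{pushouts}
Let $A$ be a finite poset with $|A|$ contractible. Every colimit of representable presheaves indexed by $A$ can be obtained from representables by finitely many pushouts.
\end{lem}

\begin{proof}
Left Kan extension preserves representables and pushouts. So it suffices to show that the terminal presheaf $1=\colim_ah_a$ on $A$ belongs to the closure $\PP\subset\PSh(A)$ of the representables under pushouts. Every object of $\PP$ has a contractible colimit. Hence $A\to\PP$ is initial and $\PP$ is weakly contractible.

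For $F\in\PP$, the category $\PP_{F/}$ has finite colimits, so it is filtered. Let $F_\infty=\colim_{G\in\PP_{F/}}G$, computed in $\PSh(A)$. For $F\to F'$, the functor $\PP_{F'/}\to\PP_{F/}$ is a right adjoint, hence final. Thus $F\mapsto F_\infty$ inverts all morphisms. Since $\PP$ and its slices $\PP_{/G}$ are weakly contractible,
\[F_\infty\simeq\colim_{F'\in\PP^{op}}F'_\infty\simeq\colim_{G\in\PP}G.\]
The value of the last presheaf at $a$ is the colimit of the corepresentable functor $\Map(h_a,-)$ on $\PP$, which is contractible. So $F_\infty\simeq1$. As $1$ is compact, some $G\in\PP$ admits a map $1\to G$.

Put $G\vee G=G\sqcup_1G$. Since $|A|$ is contractible, $G\vee G\simeq\colim_{a}G\sqcup_{h_a}G$, and this colimit can be computed in $\PSh(A)_{G/}$. Its terms lie in $\PP_{G/}$, which contains the initial object and is closed under pushouts, hence under finite colimits. Therefore $G\vee G\in\PP$. The pushout of the two projections $G\leftarrow G\vee G\to G$ is $1$.
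\end{proof}

Let $\W$ be the class of maps $f:X\to Y$ for which there is a map $s:Y\to Z$ such that $s$ and $sf$ are both finite causal subdivisions.

\begin{lem}\label{closure}
Let $f:X\to Y$ and $g:Y\to Y'$ be maps with $g\in\W$. Then $f\in\W$ if and only if $gf\in\W$.
\end{lem}

\begin{proof}
Let $Y'\to Z'$ witness that $g\in\W$. If $Y\to Z$ witnesses that $f\in\W$, then $Y'\to Z\sqcup_YZ'$ witnesses that $gf\in\W$. If $Y'\to Z$ witnesses that $gf\in\W$, then $Y\to Z\sqcup_{Y'}Z'$ witnesses that $f\in\W$.
\end{proof}

\begin{prop}\label{onestate}
Let $z$ be a regular state of a finite loopless flow $Y$, and let $X$ be the full subflow on the other states. Then the inclusion $X\subset Y$ belongs to $\W$.
\end{prop}

\begin{proof}
Call the restrictions $D$ of $Y(-,z)$ and $U$ of $Y(z,-)$ to $X^+$ the \emph{past} and the \emph{future} of $z$. Since $Y(z,z)$ is empty, their colimits are $\Me_zY$ and $\Br_zY$. By Lemmas~\ref{finpre} and \ref{pushouts}, they are iterated pushouts of representables and of corepresentables respectively. The \emph{depth} of $D$ is the least number of nested pushouts required.

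Call $D$ \emph{simple} if $D\simeq\colim_Ph_{p(-)}$ for a map of flows $p:P\to X$, where $P$ is a finite poset with a least element. Define simple copresheaves dually, using finite posets $Q$ with a greatest element.

\emph{Step 1: $D$ and $U$ are simple.} The two presentations give functors $P\star\{z\}\to Y^+$ and $\{z\}\star Q\to Y^+$. They extend to $P\star\{z\}\star Q$, since the inclusion of their union is inner anodyne \cite[Lemma~2.1.2.3]{HTT}. The extension is conservative because $Y$ is loopless. We obtain a map of flows
\[X\sqcup_{P\star Q}(P\star\{z\}\star Q)\longrightarrow Y\]
which is bijective on states. Its source is loopless because its target is. By Lemma~\ref{ffpush}, it is an equivalence on all other path spaces. So $X\subset Y$ is a pushout of a causal generating subdivision.

\emph{Step 2: induction on the past.} Let $\U$ be either the class of simple copresheaves or the larger class of all iterated pushouts of corepresentables. Suppose that the proposition holds whenever $D$ is simple and $U\in\U$. We prove that it holds whenever $U\in\U$, by induction on the depth of $D$, for all pairs $(Y,z)$ at once.

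A representable presheaf is simple. Otherwise $D\simeq D_1\sqcup_{D_0}D_2$ with the $D_i$ of smaller depth. Model this by a strictly commutative square of continuous presheaves with last vertex $D_3=D$. Put $z_3=z$ and order the indices by $0<1,2<3$, with $1$ and $2$ incomparable. Add states $z_0,z_1,z_2$ to $Y$, and for $x$ in $X$ put
\[Y'(x,z_i)=D_i(x),\qquad Y'(z_i,x)=U(x).\]
Let $Y'(z_i,z_j)$ be a point if $i<j$ and empty otherwise. Composition through $z_i$ is defined by means of $D_i\to D$. No state $x$ has both $U(x)$ and $D_i(x)$ nonempty. Hence $Y'$ is a well-defined finite loopless flow. For the same reason, the left Kan extensions of $D_i$ and $U$ are empty at the states $z_j$. We denote these extensions by the same letters. Kan extension does not increase depth and preserves $\U$.

One can reach $Y'$ from $X$, or from $Y$, by adding the missing states in the following order.
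\[
\begin{array}{c|c|c|c}
\text{state}&\text{past}&\text{future, starting from }X&\text{future, starting from }Y\\\hline
z_1&D_1&U&h^z\\
z_2&D_2&U&h^z\\
z_0&D_0&h^{z_1}\sqcup_Uh^{z_2}&h^{z_1}\sqcup_{h^z}h^{z_2}\\
z&h_{z_1}\sqcup_{h_{z_0}}h_{z_2}&U&\text{(already present)}
\end{array}
\]
All these futures lie in $\U$. Indeed, if $U$ is simple and indexed by $Q$, then $h^{z_1}\sqcup_Uh^{z_2}$ is simple and indexed by $\{z_1,z_2\}\star Q$. The first three pasts have smaller depth than $D$, and the last is simple. So every step lies in $\W$. By Lemma~\ref{closure}, the inclusions $X\subset Y'$ and $Y\subset Y'$ lie in $\W$, and therefore so does $X\subset Y$.

\emph{Step 3.} By Steps 1 and 2, the proposition holds whenever $U$ is simple. By duality it holds whenever $D$ is simple. Applying Step 2 with the larger class $\U$ gives the general case.
\end{proof}

\begin{cor}\label{recog}
Let $Y$ be a finite loopless flow and let $X$ be a full subflow containing $\core Y$. Then $X\subset Y$ belongs to $\W$. In particular, a map $f$ of finite loopless flows belongs to $\W$ if $f^+$ is fully faithful, final and initial.
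\end{cor}

\begin{proof}
Remove the states outside $X$ one at a time. By Proposition~\ref{neutral}, a map of $\W$ preserves $\Br_x$ and $\Me_x$, so the states still to be removed remain regular. The second assertion follows from Proposition~\ref{neutral}(2).
\end{proof}

\begin{thm}\label{corethm}
For a finite loopless flow $X$, the inclusion $\core X\subset X$ is invertible in $\Hoc$ and every state of $\core X$ is critical in $\core X$. For finite loopless flows $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are causally dihomotopy equivalent;
\item $\core X$ and $\core Y$ are weakly equivalent;
\item there are finite causal subdivisions $X\to Z\leftarrow Y$.
\end{enumerate}
A map $X\to Y$ is invertible in $\Hoc$ if and only if it restricts to a weak equivalence of cores.
\end{thm}

\begin{proof}
The first assertion follows from Corollary~\ref{recog}. The implication $(1)\Rightarrow(2)$ is Proposition~\ref{necessary}, and $(3)\Rightarrow(1)$ is clear. Assume (2) and let $C$ be the common core. Let $X\to Z_X$ and $Y\to Z_Y$ witness that $C\to X$ and $C\to Y$ belong to $\W$. Then $Z=Z_X\sqcup_CZ_Y$ gives (3). The last assertion follows from the first and from Proposition~\ref{necessary}.
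\end{proof}

\section{Classification of flows up to dihomotopy}\label{sclass}

Following \cite{hocont}, a flow $X$ is \emph{homotopy continuous} if every map $P_1\to X$ extends up to homotopy along every generating subdivision $P_1\to P_2$. Maps into $X$ then extend along finite subdivisions, and hence along the maps of $\W$.

\begin{prop}\label{rect}
If $X$ is homotopy continuous, then for all states $x,y$ the canonical map
\[X(x,y)\longrightarrow\Br_xX\times_{M(X)}\Me_yX\]
is an equivalence.
\end{prop}

\begin{proof}
We first show that for all paths $x\to w$ and $v\to y$, the map
\begin{equation}\label{sq}
X(w,v)\longrightarrow X(x,v)\times_{X(x,y)}X(w,y)
\end{equation}
is an equivalence.

For a loopless flow $C$, let $\overline C$ be the flow with $\overline C{}^+=\{\bot\}\star C^+\star\{\top\}$. Every state of $C$ is regular in $\overline C$, since the colimits defining $\Br$ and $\Me$ are the values at $\top$ and $\bot$. Put $F_Z=\overline{\Glob(Z)}$, and call the states of the globe $a$ and $b$. Thus $F_\varnothing$ is the square poset and $F_*$ is the chain $\bot<a<b<\top$.

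A point of the target of \eqref{sq}, together with the two given paths, is a map $F_\varnothing\to X$. The fibre $H$ over this point is the space of extensions to $F_*$. Since $Z\mapsto F_Z$ preserves pushouts, the space of extensions to $F_Z$ is $\Map(Z,H)$ for every sphere $Z$. So it suffices to extend every map $F_Z\to X$ to $F_*$, for $Z$ empty or a sphere. For $Z$ empty, $F_Z\to F_*$ is a generating subdivision.

For a sphere $Z$, add two states $a',c$ to $\Glob(Z)$ to form a flow $C$ whose nonempty path spaces are
\[C(a,a')=C(c,a')=C(c,b)=*,\qquad C(a',b)=C(a,b)=Z,\]
where composition with $a\to a'$ is the identity of $Z$. By Corollary~\ref{recog}, the map $F_Z\to X$ extends to $\overline C$. The states $a,c,a'$ span a poset $P$ in which $a$ and $c$ are incomparable. Let $P'$ be the chain $a<c<a'$, and put $C'=C\sqcup_PP'$. Then $\overline C\to\overline{C'}$ is a pushout of the generating subdivision $\overline P\to\overline{P'}$, so our map extends to $\overline{C'}$.

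In $C'$, the path $a\to a'$ factors through $c$. Hence $Z\to C'(a,b)$ factors through $C(c,b)=*$. Thus $F_Z\to\overline{C'}$ extends to $F_*$, which proves that \eqref{sq} is an equivalence.

This says that, for every path $x\to w$, the transformation $X(w,-)\to X(x,-)$ has cartesian naturality squares. By descent,
\[X(w,y)\simeq\Br_wX\times_{\Br_xX}X(x,y).\]
This in turn says that, for fixed $y$, the transformation $X(-,y)\to\Br_{(-)}X$ has cartesian naturality squares. Its colimit is $\Me_yX\to M(X)$, so a second application of descent completes the proof.
\end{proof}

\begin{defn}
The \emph{Rees flow} $R\G$ of a germ datum $\G$ has the same states as $\G$. A path from $x$ to $y$ is a triple $(\beta,\omega,\mu)$, where $\beta\in\Br_x$, $\mu\in\Me_y$, and $\omega$ is a Moore path in $M$ from $\ell_x(\beta)$ to $\ell_y(\mu)$. Composition at $y$ is given by
\[(\beta,\omega,\mu)(\beta',\omega',\mu')=(\beta,\ \omega\cdot\ell_y[\mu,\beta']\cdot\omega',\ \mu'),\]
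where $[\mu,\beta']$ is the segment of length one from $\mu$ to $\beta'$ in the join.
\end{defn}

This composition is strictly associative. The space $R\G(x,y)$ is the homotopy pullback $\Br_x\times_M\Me_y$, so $R$ takes equivalences to weak equivalences.

\begin{prop}\label{unit}
There is a natural zigzag of flows $X\leftarrow\widetilde X\to R\D X$ whose first map is a weak equivalence. If $X$ is homotopy continuous, so is the second.
\end{prop}

\begin{proof}
Suppose first that $X$ has discrete path spaces, and use the categories $T,A_x,B_x$ of Section~\ref{sgerm}. For a path $\gamma:x\to y$, let $E_\gamma$ be the space of triples $(\beta,\omega,\mu)$ with $\beta\in|B_x/\gamma|$, $\mu\in|A_y/\gamma|$ and $\omega$ a Moore path from $\beta$ to $\mu$ in $|T/\gamma|$. The three slice categories have terminal objects, so $E_\gamma$ is contractible.

For a path $\delta$ starting at $y$, the natural transformations defining $\ell_y$ lift to functors $A_y/\gamma\times B_y/\delta\to T/\gamma\delta$. Push triples forward along $\gamma\to\gamma\delta\leftarrow\delta$ and apply the composition formula of Rees flows. This defines $E_\gamma\times E_\delta\to E_{\gamma\delta}$. It is associative because the lifts are natural in $\gamma\in A_y$ and $\delta\in B_y$.

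Put $\widetilde X(x,y)=\coprod_\gamma E_\gamma$. The projections of the slice categories give $\widetilde X\to R\D X$. On path spaces, $\widetilde X\to X$ has the natural section given by the terminal objects and the constant path. Its composite with $\widetilde X\to R\D X$ is the map of Proposition~\ref{rect}.

For general $X$, let $X_k$ be the flow of singular $k$-simplices of its path spaces. Replace the path spaces of $\widetilde{X_k}$ by their singular complexes, and let $\widetilde X$ be the realization of the diagonal. Since realization preserves finite products and degreewise equivalences, this is a flow weakly equivalent to $X$. The maps $\widetilde{X_k}\to R\D X_k$ assemble to a map $\widetilde X\to R\D X$. On path spaces it is again the map of Proposition~\ref{rect}.
\end{proof}

\begin{prop}\label{counit}
Let $\G$ be a germ datum with a regular state over each component of $M$. Then $\D R\G$ is equivalent to $\G$. The equivalences on $M$, $\Br_x$ and $\Me_x$ are natural in $\G$.
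\end{prop}

\begin{proof}
Put $E=R\G$. The coordinates $\beta$ and $\mu$ define maps $\Br_xE\to\Br_x$ and $\Me_xE\to\Me_x$. Let $E^\sharp(x,y)$ be the space of paths $(\beta,\omega,\mu)$ together with a time $t$ in the domain of $\omega$. This is a functor on $(E^+)^{op}\times E^+$ equivalent to $E(-,-)$, and evaluation at $t$ defines
\[M(E)\simeq\colim E^\sharp\longrightarrow M.\]
The maps from $\Br_xE$ and $\Me_xE$ to $M(E)$ lift to $\colim E^\sharp$ by taking $t$ to be the first and the last time respectively. The homotopy $\alpha\to\alpha\gamma\leftarrow\gamma$ lifts by letting $t$ cross the segment inserted in $\alpha\gamma$. Its image in $M$ is this segment, up to reparametrization. So the three maps commute with the $\ell_x$ up to homotopy.

To see that they are equivalences, we may assume that each component of $M$ has a state $z$ over it with $\Br_z=\Me_z=*$. Composition with any element of $E(z,z)$ maps $h^z$ to $E(z,-)$ and restricts to a self-equivalence of $E(z,-)$. Hence $E(z,-)$ is a retract of $h^z$ and has a contractible colimit. The same holds for $E(-,z)$.

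Each fibre of $E(x,-)\to\Br_x$ is equivalent, as a functor, to some $E(z,-)$. Each fibre of $E(-,x)\to\Me_x$ is equivalent to some $E(-,z)$. By concatenation, each fibre of $E^\sharp\to M$ is equivalent to some $E(-,z)\times E(z,-)$. Since colimits are stable under pullback, the three maps have contractible fibres.
\end{proof}

\begin{lem}\label{saturate}
For every flow $X$ and every sufficiently large cardinal $\kappa$, there is a subdivision $X\to X_\kappa$ such that $X_\kappa$ is homotopy continuous and has exactly $\kappa$ new states over each component of $M(X)$.
\end{lem}

\begin{proof}
Let $\kappa$ be infinite and such that $X^+$ is presented by a simplicial set with at most $\kappa$ simplices. Choose a path in each component of $M(X)$ and attach $\kappa$ copies of $\{0<2\}\subset[2]$ to it. Then attach one copy of $P_2$ for each generating subdivision $P_1\to P_2$ and each homotopy class of maps out of $P_1$, and repeat this countably many times. The size remains at most $\kappa$. The colimit is homotopy continuous by Proposition~\ref{dict}, since finite posets are compact $\infty$-categories.
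\end{proof}

\begin{thm}\label{class}
For any two flows $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are dihomotopy equivalent;
\item $\D^{red}X$ and $\D^{red}Y$ are equivalent;
\item there are subdivisions $X\to Z\leftarrow Y$.
\end{enumerate}
Every reduced germ datum is equivalent to that of a flow. A map $f:X\to Y$ is invertible in $\Ho$ if and only if it induces an equivalence $\D^{red}X\to\D^{red}Y$.
\end{thm}

\begin{proof}
For a germ datum $\G$, let $\G_\kappa$ be obtained by adding $\kappa$ states with $\Br=\Me=*$ over each component of $M$. Let $\G\to\G'$ be a map which is injective on states and an equivalence on all spaces. Suppose that the remaining states of $\G'$ are regular and that exactly $\kappa$ of them lie over each component. Then $\G'$ and $\G_\kappa$ are related by a zigzag of equivalences under $\G$, because any two maps from a contractible complex to the same component are homotopic.

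The implication $(1)\Rightarrow(2)$ is Proposition~\ref{necessary}, and $(3)\Rightarrow(1)$ is clear. Assume (2) and take $\kappa$ large. By Proposition~\ref{neutral} and the observation above,
\[\D X_\kappa\simeq(\D^{red}X)_\kappa\simeq(\D^{red}Y)_\kappa\simeq\D Y_\kappa.\]
Proposition~\ref{unit} gives $X_\kappa\simeq R\D X_\kappa\simeq R\D Y_\kappa\simeq Y_\kappa$, which is (3). A reduced datum $\G$ is realized by $R\G_\kappa$, by Proposition~\ref{counit}.

It remains to show that the condition on $f$ is sufficient. Suppose first that $f$ is neutral. Then $\D X_\kappa$ and $\D Y_\kappa$ are both equivalent to $(\D X)_\kappa$ under $\D X$. By the naturality in Proposition~\ref{unit}, $X_\kappa\simeq Y_\kappa$ under $X$. So $X\to Y\to Y_\kappa$ is a subdivision, and $f$ is invertible.

In general, put $X'=X_\kappa$ and let $Y'$ be a homotopy continuous subdivision of $Y\sqcup_XX'$. It suffices to invert $X'\to Y'$, which is equivalent to $R\D X'\to R\D Y'$. Let $\G\subset\D X'$ consist of the critical states and the new states. The map $X'\to Y'$ is bijective on critical states and takes the new states injectively to regular states. By Proposition~\ref{counit}, the maps $R\G\to R\D X'$ and $R\G\to R\D Y'$ are therefore neutral. Both are invertible, hence so is $R\D X'\to R\D Y'$.
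\end{proof}

\section{Dihomotopy types of higher dimensional transition systems}\label{shdts}

Let $|K|$ be the realization of a precubical set $K$ as a flow. This functor preserves strict colimits, takes the $n$-cube $\square[n]$ to a cofibrant model of the poset $[1]^n$, and takes $\partial\square[n]\subset\square[n]$ to a cofibration \cite{ccs}. Therefore
\[|K|^+\simeq\colim_{\square[n]\to K}[1]^n,\]
and $|K|^+$ is presented by the standard triangulation of $K$. In particular, $|K|$ is finite loopless if $K$ is finite and has no directed cycles.

\begin{lem}\label{adj}
Let $i_j:P_j\subset Q_j$ be a diagram of full inclusions of posets. Suppose that there are increasing retractions $l_j,r_j:Q_j\to P_j$, natural in $j$, with $r_j(q)\leq q\leq l_j(q)$. Then $i:\colim P_j\to\colim Q_j$ is a fully faithful, final and initial functor of $\infty$-categories.
\end{lem}

\begin{proof}
The inequalities $q\leq l_j(q)$ give functors $Q_j\times[1]\to Q_j$ which are natural in $j$. Since $-\times[1]$ preserves colimits, we obtain a retraction $l$ of $i$ and a transformation $\eta:\mathrm{Id}\to il$ such that $\eta i$ and $l\eta$ are identities. So $i$ is a fully faithful right adjoint of $l$. Dually, it is a left adjoint.
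\end{proof}

\begin{prop}\label{simplicial}
For every finite loopless flow $X$, there is a subcomplex $\Sigma$ of a simplex $\Delta^n$ and a fully faithful, final and initial functor from $X^+$ to the $\infty$-category presented by $\Sigma$.
\end{prop}

\begin{proof}
We use the same symbol for a simplicial set and the $\infty$-category it presents. The proof is by induction on the number of states, the empty case being trivial. Let $x$ be a minimal state and $X_0$ the full subflow on the other states. Let $i:X_0^+\to\Sigma_0$ be given by induction. The flow $X$ is determined by $X_0$ and the copresheaf $U=X(x,-)$.

By the dual of Lemma~\ref{finpre}, $U$ is a finite colimit of corepresentables. Hence $i_!U$ has finite values. The same lemma gives a finite poset $A$ and a simplicial map $p:A\to\Sigma_0$ with
\[i_!U\simeq\colim_{a\in A^{op}}\Sigma_0(p(a),-).\]
Choose a linear extension of $A$ and place it before the vertices of $\Sigma_0$. Define an ordered simplicial complex $\Sigma_1$ on these vertices. Its simplices are the sets $\sigma\cup\tau$, where $\sigma$ is a chain of $A$ and $\tau$ is a set of vertices of $\Sigma_0$, such that $p(\sigma)\cup\tau$ is a simplex of $\Sigma_0$ and $p(a)\leq v$ for all $a\in\sigma$, $v\in\tau$.

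The map $p$ extends to a simplicial retraction $l:\Sigma_1\to\Sigma_0$. If $(w_0,\dots,w_k)$ is a simplex of $\Sigma_1$, so is $(w_0,\dots,w_j,lw_j,\dots,lw_k)$. As in Lemma~\ref{adj}, this homotopy shows that $\Sigma_0\subset\Sigma_1$ is fully faithful with left adjoint $l$. Thus $\Sigma_1(a,v)\simeq\Sigma_0(p(a),v)$ for $a\in A$ and $v\in\Sigma_0$. No edge goes from $\Sigma_0$ to $A$, so $A\subset\Sigma_1$ is also fully faithful.

Let $\Sigma=\Sigma_1\cup_A(\{x\}\star A)$, with $x$ as first vertex. By Lemma~\ref{ffpush}, $\Sigma_1\subset\Sigma$ is fully faithful, and on $\Sigma_1$ one has $\Sigma(x,-)\simeq\colim_{A^{op}}\Sigma_1(a,-)$. This copresheaf is contractible on $A$. It is $i_!U$ on $\Sigma_0$, hence $U$ on $X_0$. So $i$ extends to a fully faithful functor $X^+\to\Sigma$.

It remains to check that, for each vertex $w\neq x$, the restrictions of $\Sigma(-,w)$ and $\Sigma(w,-)$ to $X^+$ have contractible colimits. The restriction of $\Sigma(w,-)$ is empty at $x$ and equals $\Sigma_0(lw,i-)$ on $X_0$. Its colimit is contractible because $i$ is final. For $w\in A$, the restriction of $\Sigma(-,w)$ is $h_x$. For $w\in\Sigma_0$, its value at $x$ is $(i_!U)(w)$, the coend of $U$ and $\Sigma_0(i-,w)$. So it is the left Kan extension of $\Sigma_0(i-,w)$ from $X_0^+$ to $X^+$. Its colimit is contractible because $i$ is initial.
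\end{proof}

\begin{prop}\label{cubical}
For every subcomplex $\Sigma\subset\Delta^n$, there is a subcomplex $K\subset\square[n]$ and a fully faithful, final and initial functor $\Sigma\to|K|^+$.
\end{prop}

\begin{proof}
For $\epsilon\in\{0,1\}^n$, put $\epsilon_0=1$ and $\epsilon_{n+1}=0$, and let
\[\Des(\epsilon)=\{s\in[n]:\epsilon_s=1,\ \epsilon_{s+1}=0\}.\]
This set is nonempty. For $\sigma=\{s_0<\dots<s_k\}\subset[n]$, let $Q_\sigma\subset[1]^n$ be the subposet of those $\epsilon$ with $\Des(\epsilon)\subset\sigma$. Let $K_\sigma\subset\square[n]$ consist of the faces all of whose vertices lie in $Q_\sigma$.

An element of $Q_\sigma$ equals $1$ up to position $s_0$, equals $0$ after position $s_k$, and is nondecreasing on each block $s_{j-1}<t\leq s_j$. So $K_\sigma$ is a product of directed paths, of lengths $s_j-s_{j-1}$, and $|K_\sigma|^+\simeq Q_\sigma$.

Put $K=\bigcup_{\sigma\in\Sigma}K_\sigma$. Since $K_\sigma\cap K_\tau=K_{\sigma\cap\tau}$, each cube of $K$ lies in a smallest $K_\sigma$. The triangulations of the $K_\sigma$ therefore form a projectively cofibrant diagram, and
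\[|K|^+\simeq\colim_{\sigma\in\Sigma}Q_\sigma,\qquad\Sigma\simeq\colim_{\sigma\in\Sigma}\sigma.\]
Embed $\sigma$ in $Q_\sigma$ by $s\mapsto1^s0^{n-s}$. The retractions $r=\min\Des$ and $l=\max\Des$ give the length of the initial run of ones and the position of the last one. They satisfy the hypotheses of Lemma~\ref{adj}.
\end{proof}

\begin{thm}\label{cubul}
For every finite loopless flow $X$, there is a finite higher dimensional transition system $H$, contained in a labelled cube $C_n[a_1,\dots,a_n]$, such that $X$ and the geometric realization $|H|$ have a common finite causal subdivision.
\end{thm}

\begin{proof}
Propositions~\ref{simplicial} and \ref{cubical} give $K\subset\square[n]$ and a fully faithful, final and initial functor $X^+\to|K|^+$. It comes from a map of flows by Proposition~\ref{dict}, and this map lies in $\W$ by Corollary~\ref{recog}.

We use the terminology of \cite{hdts}. Choose any labels $a_1,\dots,a_n$. A transition of $C_n[a_1,\dots,a_n]$ is a face of $\square[n]$ of positive dimension with an ordering of its free coordinates. Let $H$ have the vertices of $K$ as states, the same $n$ actions, and the transitions given by the faces of $K$. The Multiset axiom and CSA1 are immediate. The Coherence axiom and the Unique intermediate state axiom hold because they hold in the cube and $K$ is closed under taking faces. So $H$ is a higher dimensional transition system.

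By \cite[Theorem~8.5]{hdts}, the maps from labelled cubes to $H$ are the cubes of the symmetric precubical set freely generated by $K$. Hence $|H|\cong|K|$.
\end{proof}

The \emph{cubical subdivision} $K'$ of a precubical set $K$ is obtained by cutting each $n$-cube into $2^n$ cubes.

\begin{cor}\label{cubsub}
The map $|K|\to|K'|$ is always invertible in $\Ho$. It is invertible in $\Hoc$ if $K$ is finite and has no directed cycles. If $K$ is the product of a directed circle and an edge, then $|K|$ and $|K'|$ are not isomorphic in $\Hoc$.
\end{cor}

\begin{proof}
The functor $|K|^+\to|K'|^+$ is the colimit of the inclusions $\{0<2\}^n\subset[2]^n$. Rounding coordinates up and down gives the retractions required in Lemma~\ref{adj}. The first two assertions now follow from Proposition~\ref{neutral}, Theorem~\ref{class} and Corollary~\ref{recog}.

For the third, consider the set of states $x$ with $X(x,x)\neq\varnothing$, modulo mutual reachability. This set is functorial in $X$. A pushout of a causal generator $P_1\to P_2$ induces an injection, because it does not change the paths between old states. It induces a surjection, because $P_2$ is loopless and so every loop passes through an old state. The same then holds for transfinite compositions, so this set defines a functor on $\Hoc$. It has two elements for the cylinder and three for its subdivision.
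\end{proof}

\section{Concluding remarks and perspectives}

Theorem~\ref{class} determines all flows up to dihomotopy. It shows that this relation remembers the germs at critical states and the way they are attached to $M$, but not which states are reachable from which. For applications to concurrency, the causal relation is therefore the appropriate one. By Theorems~\ref{corethm} and \ref{cubul}, the causal dihomotopy types of subsystems of cubes correspond bijectively to the weak homotopy types of finite loopless flows without regular states.

We have not classified flows with loops, or infinite flows, up to causal dihomotopy. The core is not a complete invariant there: the directed circle has an empty core. The cylinder of Corollary~\ref{cubsub} suggests that, in the presence of loops, one should invert all maps $f$ for which $f^+$ is fully faithful, final and initial. These maps still preserve the core, and on finite loopless flows they generate the same relation. The proof of Theorem~\ref{nocof} applies to this larger class as well, so its localization does not come from a cofibration category either.

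\end{document}
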